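\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{The annealed parabolic Anderson model\\ on a regular tree and beyond: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
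\maketitle

\begin{abstract}
We consider the parabolic Anderson model with an i.i.d.\ potential of double-exponential type. Den Hollander and Wang determined the growth of its \emph{annealed} total mass, up to a factor $\ee^{o(t)}$, on regular trees of degree at least $5$. We give a short and elementary proof of their theorem. For the upper bound we \emph{freeze} the local times of the random walk at time $t$ and let them act as a potential until time $(1+\eps)t$. One eigenvalue estimate and one application of the Markov property then give an inequality that determines the growth rate. The argument uses neither a large deviation principle nor the geometry of the tree. It therefore covers all degrees, and in fact \emph{every connected locally finite graph}.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}

We recall the problem in Section~\ref{motivation} and set up the model in Section~\ref{definitions}. The theorem is stated in Section~\ref{maintheorem} and compared with earlier work in Section~\ref{discussion}.

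\subsection{Background and motivation}
\label{motivation}

The \emph{parabolic Anderson model} (PAM) on a graph $G=(V,E)$ with root $\cO$ is the heat equation with a random potential $\xi$,
\begin{equation}
\label{PAM}
\partial_t u(x,t) = (\Delta u)(x,t) + \xi(x)u(x,t), \qquad u(x,0)=\delta_\cO(x), \qquad x \in V,\ t>0,
\end{equation}
where $(\Delta f)(x)=\sum_{y\sim x}[f(y)-f(x)]$. Its solution is \emph{intermittent}: most of the total mass $U(t)=\sum_x u(x,t)$ sits on a few small islands. For potentials with \emph{double-exponential} tails the islands have a limiting shape, described by a variational formula that also appears in the expansion of $\log U(t)$. On $\Z^d$ this theory goes back to G\"artner and Molchanov \cite{GM1990}, \cite{GM1998}; see \cite{K2016} for a survey. On trees there are two lines of work:
\begin{itemize}
\item[(I)]
\emph{Quenched} asymptotics, for a typical potential, on Galton-Watson trees \cite{dHKdS2021}, \cite{dHW2022}.
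\item[(II)]
\emph{Annealed} asymptotics, for the average over the potential, on regular trees \cite{dHW2024} and on periodic Galton-Watson trees \cite[Chapter 3]{W2024}.
\end{itemize}
The hard part of (II) is the upper bound. On $\Z^d$ one folds the random walk onto a torus, at a cost that is small because large boxes have a small boundary. Finite subsets of a regular tree of degree at least $3$ never have a small boundary, and most of \cite{dHW2024} is spent on constructing and analysing a substitute for the torus. We show that no such substitute is needed.

\subsection{The PAM on a graph}
\label{definitions}

\subsubsection{Notations and definitions}

Throughout, $G$ is simple, connected and locally finite. Under $\EE_x$, the random walk $X=(X_t)_{t\geq0}$ starts at $x$ and crosses each edge at rate $1$. Let $\tau_B$ be its exit time from a finite set $B\subset V$, and let $\zeta=\sup_B\tau_B$ be its explosion time. On a regular tree $\zeta=\infty$ a.s., so a reader interested only in that case may delete every indicator involving $\zeta$. As usual, we work with the Feynman-Kac representation of the total mass:
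\begin{equation}
\label{FK}
U(t)=U_\cO(t), \qquad U_x(t)=\EE_x\Big(\ee^{\int_0^t\xi(X_s)\,\dd s}\,\one\{t<\zeta\}\Big).
\end{equation}

Write $(\cdot,\cdot)$ for the inner product of $\ell^2(V)$, and put $\cE(f)=\sum_{\{x,y\}\in E}[f(x)-f(y)]^2$. Functions on a finite set $B$ are extended by zero, and $\Delta_B$ is the restriction of $\Delta$ to $B$ with this zero boundary condition. It is a symmetric matrix, with $(f,\Delta_Bf)=-\cE(f)$ and $\Delta_B1\leq0$. For $v,f\colon B\to\R$ and $x\in B$, the finite-state Feynman-Kac formula reads
\begin{equation}
\label{FKB}
\big(\ee^{t(\Delta_B+v)}f\big)(x)=\EE_x\Big(\ee^{\int_0^t v(X_s)\,\dd s}f(X_t)\,\one\{t<\tau_B\}\Big).
\end{equation}
In particular, the matrix $\ee^{t(\Delta_B+v)}$ has non-negative entries.

\subsubsection{Assumption on the potential}

The potential $(\xi(x))_{x\in V}$ is real-valued and i.i.d., and $\langle\cdot\rangle$ is the average over its law. Put $H(u)=\log\langle\ee^{u\xi(\cO)}\rangle$. Our hypothesis is that of \cite[Assumption 1.1]{dHW2024}.

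\begin{assumption}{\bf [Double-exponential class]}
\label{ass:pot}
$H$ is finite on $[0,\infty)$, and $uH''(u)\to\varrho\in(0,\infty)$ as $u\to\infty$.\hfill$\spadesuit$
\end{assumption}

Being a cumulant generating function, $H$ is convex and continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $H(0)=0$. Hence it is superadditive: $H(a)+H(b)\leq H(a+b)$. Integrating $H''(u)\sim\varrho/u$, we get $H'(t)=O(\log t)$ and
\begin{equation}
\label{Hprime}
\lim_{t\to\infty}[H'(ct)-H'(t)]=\varrho\log c \qquad\text{locally uniformly in } c\in(0,\infty).
\end{equation}
One more integration in $t$ gives, for fixed $c>0$,
\begin{equation}
\label{Hscale}
H(ct)=cH(t)+\varrho t\,c\log c+o(t), \qquad H(t+1)=H(t)+o(t).
\end{equation}

\subsubsection{Variational formula}

Let $\cP(V)$ be the set of probability measures on $V$, and define
\begin{equation}
\label{chi}
\chi=\chi_G(\varrho)=\inf_{p\in\cP(V)}[I(p)+\varrho J(p)], \qquad
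I(p)=\cE(\sqrt p\,), \qquad J(p)=-\sum_{x\in V}p(x)\log p(x).
\end{equation}
Taking $p=\delta_\cO$, we see that $0\leq\chi\leq\deg(\cO)<\infty$.

Both halves of the proof use the following cut-off. For $\|f\|_2=1$ and $\eta>0$, put $f_\eta=(|f|-\eta)_+$. Then
\begin{equation}
\label{cut}
\cE(f_\eta)\leq\cE(f), \qquad |\supp\,f_\eta|\leq\eta^{-2}, \qquad 0\leq f^2-f_\eta^2\leq2\eta.
\end{equation}
Indeed, the map $a\mapsto(|a|-\eta)_+$ is $1$-Lipschitz, $f^2>\eta^2$ on the support of $f_\eta$, and $f^2-f_\eta^2=(|f|-f_\eta)(|f|+f_\eta)$.

\subsubsection{Reformulation}

On the event $\{t<\zeta\}$, let $\ell_t(y)=\int_0^t\one\{X_s=y\}\,\dd s$ be the local times and $L_t=\ell_t/t\in\cP(V)$ the empirical distribution. Averaging \eqref{FK} over the i.i.d.\ potential, we get
\begin{equation}
\label{FKann}
\langle U_x(t)\rangle=\EE_x\Big(\ee^{\sum_yH(\ell_t(y))}\,\one\{t<\zeta\}\Big).
\end{equation}
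The quantity to be estimated is
\begin{equation}
\label{Z}
Z(t)=\ee^{-H(t)}\langle U(t)\rangle=\EE_\cO\big(\ee^{\Phi_t}\,\one\{t<\zeta\}\big), \qquad
\Phi_t=\sum_{y\in V}H(\ell_t(y))-H(t).
\end{equation}
Superadditivity gives $\Phi_t\leq0$, and so $Z(t)\leq1$.

\subsection{Annealed total mass for large times}
\label{maintheorem}

Let $\cT$ be the regular tree of degree $d+1$.

\begin{theorem}{\bf [Annealed growth rate]}
\label{t:main}
Under Assumption~{\rm\ref{ass:pot}}, on every connected locally finite graph $G$,
\begin{equation}
\label{main}
\frac1t\log\langle U(t)\rangle=\frac{H(t)}{t}-\chi_G(\varrho)+o(1), \qquad t\to\infty.
\end{equation}
In particular, if
\begin{equation}
\label{norm}
H(t)=\varrho t\log(\varrho t)-\varrho t+o(t),
\end{equation}
then on $\cT$, for every $d\geq2$,
\begin{equation}
\label{maintree}
\frac1t\log\langle U(t)\rangle=\varrho\log(\varrho t)-\varrho-\chi_\cT(\varrho)+o(1), \qquad t\to\infty.
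\end{equation}
\end{theorem}

\noindent
For $d\geq4$, \eqref{maintree} is the main theorem of den Hollander and Wang \cite[Theorem 1.4]{dHW2024}. It is immediate from \eqref{main}, whose lower and upper bounds are proved in Sections~\ref{proof:lb} and~\ref{proof:ub}.

\begin{remark}{\bf [Normalisation]}
In \cite[Eq.\ (1.8)]{dHW2024}, \eqref{norm} is stated and used as a consequence of Assumption~\ref{ass:pot}. It does hold for the double-exponential law $\mathrm{P}(\xi(\cO)>u)=\exp(-\ee^{u/\varrho})$, by Stirling's formula for $H(t)=\log\Gamma(\varrho t+1)$. In general, however, it has to be read as a hypothesis: adding a constant to $\xi$ leaves $H''$ unchanged and shifts the left-hand side of \eqref{maintree} by that constant. Nothing is lost by stating it, since \eqref{main} shows that, under Assumption~\ref{ass:pot}, \eqref{maintree} holds \emph{if and only if} \eqref{norm} does.\hfill$\spadesuit$
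\end{remark}

\subsection{Discussion}
\label{discussion}

{\bf 1.}
The only earlier proof of \eqref{maintree} that we know of is the one in \cite{dHW2024}. It conditions on the ray along which $X$ escapes, folds the tree onto a finite graph, and applies the large deviation principle for Markov renewal processes of \cite{MZ2016}. It then compares the resulting rate function with $I$, which is where $d\geq4$ enters. None of these steps occurs below. Nor do we need any information on the minimisers of \eqref{chi}, which are studied separately in \cite[Theorem 1.5]{dHW2024}.

\medskip\noindent
{\bf 2.}
The idea of the upper bound is the following. Since
\[
\frac{\dd}{\dd t}\Phi_t=H'(\ell_t(X_t))-H'(t)\approx\varrho\log L_t(X_t),
\]
the walk moves in the potential $\varrho\log L_t$ created by its own past. Between times $t$ and $(1+\eps)t$ this potential is essentially bounded by $\varrho\log(L_t+\eps)$, which is \emph{known at time $t$}. Whatever $L_t$ is, the principal eigenvalue for this frozen potential is at most $-\chi$ plus a small error. We therefore never have to locate the island or to count its possible positions, and the volume growth of $G$ plays no role.

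\medskip\noindent
{\bf 3.}
Several ingredients are standard. The link between $\chi$ and the principal eigenvalues of potentials $v$ with $\sum_x\ee^{v(x)/\varrho}\leq1$ is the dual variational formula of \cite{GM1998} and \cite{dHKdS2021}; Lemma~\ref{lem:eig} is a perturbation of one half of it. Cut-offs like \eqref{cut} are a common tool for Sobolev-type inequalities \cite{BCLS1995}. Passing from $\ell^2$-bounds to uniform bounds, as in Lemma~\ref{lem:frozen}, is a classical theme for Schr\"odinger semigroups \cite{S1980}. The lower bound is the usual restriction to a finite set, as in \cite{GM1998} and \cite{dHW2024}, with Jensen's inequality in place of a large deviation principle.

To our knowledge, the freezing argument of Section~\ref{ss.freeze} is new in this context. Other approaches to annealed upper bounds use the joint density of the local times \cite{BHK2007}, or localisation of eigenvalues \cite{GK2000}. The latter was recently adapted to Gaussian potentials on hyperbolic space in \cite{GX2025}.

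\medskip\noindent
{\bf 4.}
Besides the cases $d=2,3$ left open in \cite{dHW2024}, Theorem~\ref{t:main} covers every realisation of a Galton-Watson tree, with any offspring law, when the average is taken over the potential. This is one of the annealed problems raised in \cite{dHKdS2021}. On $\Z^d$ it recovers, under Assumption~\ref{ass:pot}, the first-moment asymptotics of \cite{GM1998}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main theorem: lower bound}
\label{proof:lb}

We show that $\liminf_{t\to\infty}\frac1t\log Z(t)\geq-\chi$. Section~\ref{ss.finite} gives a bound for each profile $p$ of finite support, and Section~\ref{ss.dense} shows that such profiles suffice.

\subsection{Profiles with finite support}
\label{ss.finite}

\begin{lemma}{\bf [Bound for a given profile]}
If $p\in\cP(V)$ has finite support, then
\[
\liminf_{t\to\infty}\frac1t\log Z(t)\geq-[I(p)+\varrho J(p)].
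\]
\end{lemma}

\begin{proof}
Let $B=\supp\,p$ and $f=\sqrt p\leq1$. By \eqref{FKB}, and by Jensen's inequality for the spectral measure of $\Delta_B+\xi$ in the unit vector $f$,
\[
\sum_{x\in B}U_x(t)\geq\big(f,\ee^{t(\Delta_B+\xi)}f\big)\geq\ee^{t(f,(\Delta_B+\xi)f)}
=\exp\Big[t\sum_{x\in B}p(x)\xi(x)-tI(p)\Big].
\]
Average over $\xi$ and use \eqref{Hscale}:
\[
\sum_{x\in B}\langle U_x(t)\rangle\geq\exp\Big[\sum_{x\in B}H(tp(x))-tI(p)\Big]
=\ee^{H(t)-t[I(p)+\varrho J(p)]+o(t)}.
\]
On $\cT$ the left-hand side equals $|B|\,\langle U(t)\rangle$ by symmetry, and we are done.

On a general graph, \eqref{FKann}, superadditivity and the Markov property at time $1$ give
\[
\langle U(t+1)\rangle\geq c_x\langle U_x(t)\rangle, \qquad
c_x=\EE_\cO\Big(\ee^{\sum_yH(\ell_1(y))}\,\one\{1<\zeta,\,X_1=x\}\Big)>0.
\]
The claim follows because $B$ is finite and $H(t+1)=H(t)+o(t)$.
\end{proof}

\subsection{Approximation of the variational formula}
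\label{ss.dense}

\begin{lemma}{\bf [Finite support suffices]}
The infimum in \eqref{chi} is unchanged when restricted to $p$ of finite support.
\end{lemma}

\begin{proof}
Let $I(p)+\varrho J(p)<\infty$ and $f=\sqrt p$. As $\eta\downarrow0$ we have $m_\eta=\|f_\eta\|_2^2\uparrow1$. By \eqref{cut}, $p_\eta=f_\eta^2/m_\eta$ has finite support and $I(p_\eta)\leq I(p)/m_\eta$. With $\phi(a)=-a\log a$,
\[
J(p_\eta)=\log m_\eta+\frac1{m_\eta}\sum_{x\in V}\phi\big(f_\eta(x)^2\big).
\]
This tends to $J(p)$ by dominated convergence, because $0\leq\phi(f_\eta^2)\leq\phi(p\wedge\ee^{-1})$, and the last function differs from $\phi(p)$ at no more than two vertices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main theorem: upper bound}
\label{proof:ub}

We show that $\limsup_{t\to\infty}\frac1t\log Z(t)\leq-\chi$. There are two steps:
\begin{itemize}
\item[(I)]
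\emph{Estimate} the growth rate in the deterministic potential $\varrho\log(q+\eps)$, uniformly in $q\in\cP(V)$ (Section~\ref{ss.det}).
\item[(II)]
\emph{Freeze} the local times at time $t$, and apply this estimate with $q=L_t$ (Section~\ref{ss.freeze}).
\end{itemize}
Throughout this section,
\[
0<\eps\leq\ee^{-\chi/\varrho}, \qquad K=\varrho\,\ee^{\chi/\varrho}, \qquad \delta=(2K+\varrho)\,\eps^{1/3}.
\]

\subsection{Estimates for a deterministic potential}
\label{ss.det}

Fix $q\in\cP(V)$, and put $v=\chi+\varrho\log(q+\eps)$. By the choice of $\eps$,
\begin{equation}
\label{vK}
v\leq\varrho\log\big(1+\ee^{\chi/\varrho}q\big)\leq Kq.
\end{equation}

\begin{lemma}{\bf [Principal eigenvalue]}
\label{lem:eig}
For every finite $B\subset V$, all eigenvalues of $\Delta_B+v$ are at most $\delta$.
\end{lemma}

\begin{proof}
Let $f$ be supported in $B$ with $\|f\|_2=1$. We must show that $(f,vf)-\cE(f)\leq\delta$. Put $\eta=\eps^{1/3}$ and $g=f_\eta$. By \eqref{cut} and \eqref{vK} we have $v(f^2-g^2)\leq2K\eta\,q$, and hence
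\[
(f,vf)-\cE(f)\leq2K\eta+(g,vg)-\cE(g).
\]
If $g=0$, then we are done. Otherwise, let $p=g^2/\|g\|_2^2$ and $S=\supp\,g$. The definition of $\chi$ gives $\chi-I(p)\leq\varrho J(p)$. Together with $\log a\leq a-1$, this yields
\[
\frac{(g,vg)-\cE(g)}{\|g\|_2^2}
\leq\varrho\sum_{x\in S}p(x)\log\frac{q(x)+\eps}{p(x)}
\leq\varrho\sum_{x\in S}\big[q(x)+\eps-p(x)\big]
\leq\varrho\,\eps|S|.
\]
Since $\|g\|_2\leq1$ and $\eps|S|\leq\eps\eta^{-2}=\eta$, we get $(f,vf)-\cE(f)\leq(2K+\varrho)\eta=\delta$.
\end{proof}

\begin{lemma}{\bf [Uniform growth bound]}
\label{lem:frozen}
For all $q\in\cP(V)$, $x\in V$ and $T\geq0$,
\[
\EE_x\Big(\ee^{\varrho\int_0^T\log(q(X_s)+\eps)\,\dd s}\,\one\{T<\zeta\}\Big)\leq(1+KT)\,\ee^{(\delta-\chi)T}.
\]
\end{lemma}

\begin{proof}
Let $B\ni x$ be finite and $A=\Delta_B+v$. By \eqref{vK}, $A1\leq Kq$ on $B$. By Lemma~\ref{lem:eig}, $(\ee^{sA}q)(x)\leq\|\ee^{sA}q\|_2\leq\ee^{\delta s}\|q\|_2\leq\ee^{\delta s}$. Since $\ee^{sA}$ has non-negative entries, it follows that
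\[
(\ee^{TA}1)(x)=1+\int_0^T(\ee^{sA}A1)(x)\,\dd s\leq1+K\int_0^T\ee^{\delta s}\,\dd s\leq(1+KT)\,\ee^{\delta T}.
\]
Multiply by $\ee^{-\chi T}$, insert \eqref{FKB}, and let $B\uparrow V$ by monotone convergence.
\end{proof}

\subsection{Freezing the local times}
\label{ss.freeze}

Let $t>0$ and $T=\eps t$. On the event $\{t+T<\zeta\}$, the increments $m(y)=\ell_{t+T}(y)-\ell_t(y)$ are non-negative and sum to $T$. In particular, $\ell_{t+T}(y)\leq t(L_t(y)+\eps)$, and so the convexity of $H$ gives
\[
H(\ell_{t+T}(y))-H(\ell_t(y))\leq m(y)\,H'\big(t(L_t(y)+\eps)\big), \qquad H(t+T)-H(t)\geq TH'(t).
\]
Put $r(t)=\sup_{c\in[\eps,1+\eps]}|H'(ct)-H'(t)-\varrho\log c|$, which tends to $0$ by \eqref{Hprime}. Summing over $y$, we obtain
\[
\begin{aligned}
\Phi_{t+T}-\Phi_t
&\leq\sum_{y\in V}m(y)\Big[H'\big(t(L_t(y)+\eps)\big)-H'(t)\Big]\\
&\leq\varrho\int_t^{t+T}\log\big(L_t(X_s)+\eps\big)\,\dd s+r(t)\,T.
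\end{aligned}
\]
Insert this into \eqref{Z} and condition on the path up to time $t$, which fixes $\Phi_t$, $L_t$ and $X_t$. The Markov property and Lemma~\ref{lem:frozen}, with $q=L_t$ and $x=X_t$, give
\begin{equation}
\label{rec}
Z\big((1+\eps)t\big)\leq Z(t)\,(1+K\eps t)\,\ee^{[\delta-\chi+r(t)]\,\eps t}.
\end{equation}

Let $\Lambda=\limsup_{t\to\infty}\frac1t\log Z(t)$. This number is finite: $\Lambda\leq0$ because $Z\leq1$, and $\Lambda\geq-\chi$ by Section~\ref{proof:lb}. Taking $\limsup_{t\to\infty}\frac1t\log$ on both sides of \eqref{rec}, we get
\[
(1+\eps)\Lambda\leq\Lambda+\eps(\delta-\chi),
\]
that is, $\Lambda\leq\delta-\chi$. Since $\delta\downarrow0$ as $\eps\downarrow0$, we conclude that $\Lambda\leq-\chi$. This proves Theorem~\ref{t:main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
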